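\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\DISC}{\mathrm{DISC}}
\newcommand{\WDISC}{\mathrm{WDISC}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\DEV}{\mathrm{DEV}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\db}{\mathrm{db}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Small witnesses for quasirandomness in hypergraphs}
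\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every system $\cQ$ of proper subsets of $[k]$ defines a notion of quasirandomness for $k$-uniform hypergraphs. By theorems of Towsner and of Aigner-Horev, Conlon, H\`an, Person and Schacht, this notion is characterised by the signed count of one hypergraph with $2^{|\cQ|}$ edges, and also by the edge density together with the ordinary count of the same hypergraph.

We show that the first characterisation holds with far smaller hypergraphs. For weak quasirandomness, $2^k$ can be replaced by $k^{O(\log k\log\log k)}$, and for $\cQ=\binom{[k]}{j}$ we need only $2^{o(|\cQ|)}$ edges whenever $k-j\to\infty$. For the second characterisation, we prove that $2^{|\cQ|}$ is exactly optimal whenever the members of $\cQ$ have equal size.
\end{abstract}
\maketitle

\section{Introduction}

A large structure is called quasirandom if it passes certain tests that a random structure would pass. For graphs, the theory goes back to Thomason~\cite{Th} and to Chung, Graham and Wilson~\cite{CGW}. One of its most useful features is that a very small test is enough: if a graph has density $d$ and contains about as many $4$-cycles as $G(n,d)$, then its edges are evenly distributed and every fixed graph appears in it with the expected frequency. We ask how small such a test can be for hypergraphs.

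For $k$-uniform hypergraphs, or \emph{$k$-graphs}, the answer depends on what is meant by an even distribution of edges. If edges are measured against the cliques of arbitrary $(k-1)$-graphs, then the part of the $4$-cycle is played by the octahedron, which has $2^k$ edges. This is due to Chung and Graham~\cite{CG} and to Kohayakawa, R\"odl and Skokan~\cite{KRS}. If edges are measured only against sets of vertices, one obtains \emph{weak quasirandomness}. Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS} showed that this controls the count of every linear $k$-graph, and Conlon, H\`an, Person and Schacht~\cite{CHPS} found one linear $k$-graph, again with $2^k$ edges, whose count gives the converse. Lenz and Mubayi~\cite{LM} treated the notions associated with partitions of $[k]$.

Towsner~\cite{Tow} unified these results. He attached a discrepancy property to each system $\cQ$ of proper subsets of $[k]$ and characterised it by means of a hypergraph $M_\cQ$ with $2^{|\cQ|}$ edges. Aigner-Horev, Conlon, H\`an, Person and Schacht~\cite{ACHPS} gave a finitary treatment, whose main theorem states that discrepancy, counting, and the vanishing of the signed count of $M_\cQ$ are equivalent. Conlon and Lee~\cite{CL} obtained further hypergraphs with this last property from finite reflection groups; see also the survey~\cite{CS}. In the proof in~\cite{ACHPS}, each member of $\cQ$ is removed by one application of the Cauchy--Schwarz inequality, and each application doubles the number of edges. As far as we know, no test hypergraph with fewer than $2^{|\cQ|}$ edges was known for any antichain $\cQ$.

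Here we show that many members of $\cQ$ can be removed at once, at a much lower cost. For weak quasirandomness, this gives a test hypergraph of quasi-polynomial size. The additional tool is the fact that a trace-class operator with non-zero trace is not nilpotent. We also show that no such saving is possible in the other classical form of the test, which uses the edge density and one unsigned count.

\section{Definitions and the main results}

\subsection{Quasirandom properties for hypergraphs}
Throughout, $k\ge2$, $d\in[0,1]$, and $\cQ$ is a non-empty system of proper subsets of $[k]$. Averages over finite sets are uniform. For a $k$-graph $F$ and a symmetric function $g$ on $V^k$, let
\[
 t(F,g)=\E_{\varphi\colon V(F)\to V}\prod_{f\in E(F)}g(\varphi(f)).
\]
We write $K^{(k)}_k$ for a single edge. If $H$ is a $k$-graph on $V$, then $\one_H\colon V^k\to\{0,1\}$ indicates the tuples that enumerate an edge. The properties below refer to a sequence $(H_n)$, where $H_n$ has a vertex set $V=V_n$ of size $n$. They differ from those in~\cite{ACHPS} only in including tuples with repeated entries, which changes each average by $O(1/n)$.

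\begin{definition}[$\DISC$ and $\WDISC$]
The sequence satisfies $\WDISC_{\cQ,d}$ if
\begin{equation}\label{eq:wdisc}
 \E_{x\in V^k}\big(\one_{H_n}(x)-d\big)\prod_{Q\in\cQ}w_Q(x_Q)=o(1)
\end{equation}
uniformly over all functions $w_Q\colon V^Q\to[-1,1]$, where $x_Q=(x_i)_{i\in Q}$. It satisfies $\DISC_{\cQ,d}$ if the same holds for functions with values in $\{0,1\}$.
\end{definition}

\begin{definition}[$\CL$, $\DEV$ and $\MIN$]
Given a $k$-graph $F$, the sequence satisfies
\begin{itemize}
\item $\CL_d(F)$ if $t(F,\one_{H_n})=d^{e(F)}+o(1)$;
\item $\DEV_d(F)$ if $t(F,\one_{H_n}-d)\le o(1)$;
\item $\MIN_d(F)$ if $t(K^{(k)}_k,\one_{H_n})\ge d-o(1)$ and $t(F,\one_{H_n})\le d^{e(F)}+o(1)$.
\end{itemize}
\end{definition}

\begin{definition}[$\cQ$-simple]
A $k$-graph is \emph{$\cQ$-simple} if its edges can be ordered so that each edge $f$ admits a bijection $f\to[k]$ which maps the intersection of $f$ with any earlier edge into a member of $\cQ$.
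\end{definition}

Weak quasirandomness is the case $\cQ=\binom{[k]}1$, where the $\cQ$-simple hypergraphs are the linear ones. Suppose that $F$ is $k$-partite with classes $V_1(F),\dots,V_k(F)$, and put $V_Q(F)=\bigcup_{i\in Q}V_i(F)$. The \emph{doubling} $\db_Q(F)$ consists of two copies of $F$ glued along $V_Q(F)$. Doubling a single edge once for each $Q\in\cQ$ produces the hypergraph $M_\cQ$, which is $\cQ$-simple and has $2^{|\cQ|}$ edges.

\begin{theorem}[\cite{ACHPS,Tow}]\label{thm:known}
The properties $\DISC_{\cQ,d}$, $\WDISC_{\cQ,d}$, $\DEV_d(M_\cQ)$ and $\MIN_d(M_\cQ)$ are equivalent to one another and to the validity of $\CL_d(F)$ for every $\cQ$-simple $F$.
\end{theorem}

The statement about $\MIN$ comes from~\cite{Tow}, and the rest is the main theorem of~\cite{ACHPS}. Our proofs use only that $\DISC$ and $\WDISC$ are equivalent and imply the counting statement.

\subsection{Main results}
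A \emph{sunflower} is a system of $p\ge1$ distinct sets $K\cup P_1,\dots,K\cup P_p$, where $K,P_1,\dots,P_p$ are pairwise disjoint. Define
\[
 \lambda(p)=\min\{p,\;3s^2\log_2(4s)\},\qquad\text{where } s=\lceil\log_2(p+1)\rceil .
\]
This function is non-decreasing and $\lambda(p)=O(\log^2p\,\log\log p)$.

\begin{theorem}[Main result]\label{thm:main}
Let $\cQ$ be partitioned into sunflowers $\cS_1,\dots,\cS_r$. Then there is a $\cQ$-simple $k$-partite $k$-graph $F$ with
\[
 \log_2 e(F)\le\lambda(|\cS_1|)+\dots+\lambda(|\cS_r|)
\]
such that, for every $d\in[0,1]$, the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\DISC_{\cQ,d}$;
\item $\CL_d(F')$ for every subhypergraph $F'\subseteq F$;
\item $\DEV_d(F)$.
\end{enumerate}
\end{theorem}

Since $\lambda(p)\le p$, the bound never exceeds $|\cQ|$. If every sunflower has one member, our construction returns $M_\cQ$. Better partitions give the following.

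\begin{corollary}\label{cor:main}
Let $\ell=|\cQ|$. The hypergraph $F$ in Theorem~\ref{thm:main} can be chosen as follows.
\begin{enumerate}[label=\upshape(\alph*)]
\item If the members of $\cQ$ are pairwise disjoint, then $e(F)\le\ell^{O(\log\ell\log\log\ell)}$. In particular, for weak quasirandomness $F$ is linear and $e(F)\le k^{O(\log k\log\log k)}$.
\item If $\cQ=\binom{[k]}j$ with $1\le j<k$ and $q=k-j+1$, then $\log_2e(F)\le\ell\,(1+\ln q)\lambda(q)/q$. In particular, $e(F)=2^{o(\ell)}$ as $k-j\to\infty$.
\item If all members of $\cQ$ have size at most $j$, then $\log_2e(F)=O_j(\ell^{j/(j+1)}\log^3\ell)$.
\end{enumerate}
\end{corollary}

Some condition is needed in~(b), because the octahedron cannot be improved.

\begin{proposition}\label{prop:oct}
Let $\cQ=\binom{[k]}{k-1}$ and $0<d<1$. There is a sequence which satisfies $\CL_d(F)$ and $\DEV_d(F)$ for every $F$ with $0<e(F)<2^k$, but fails $\DISC_{\cQ,d}$.
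\end{proposition}

It is natural to hope that $\MIN_d(F)$ could be added to Theorem~\ref{thm:main}. Our second result shows that this is impossible, and that $M_\cQ$ is a smallest minimiser for every uniform $\cQ$.

\begin{theorem}\label{thm:min}
Let $\cQ\subseteq\binom{[k]}j$, where $1\le j<k$, and let $0<d<1$. Let $F$ be a $k$-graph in which any two edges share at most $j$ vertices. If $\CL_d(K^{(k)}_k)$ and $\CL_d(F)$ together imply $\DISC_{\cQ,d}$, then $e(F)\ge2^{|\cQ|}$. In particular, $2^{|\cQ|}$ is the least number of edges of a $\cQ$-simple $F$ for which $\MIN_d(F)$ implies $\DISC_{\cQ,d}$.
\end{theorem}

The obstruction lies in the requirement that one of the two hypergraphs be a single edge. Without it, two small unsigned counts force weak quasirandomness.

\begin{theorem}\label{thm:pair}
There are linear $k$-graphs $A$ and $B$ with $e(B)=2e(A)\le2^{\lambda(k-1)+1}$ such that, for every $d\in[0,1]$, the property $\DISC_{\binom{[k]}1,d}$ is equivalent to
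\[
 t(A,\one_{H_n})\ge d^{e(A)}-o(1)\qquad\text{and}\qquad t(B,\one_{H_n})\le d^{e(B)}+o(1).
\]
\end{theorem}

Three limitations should be noted. First, we do not know whether the bound in Corollary~\ref{cor:main}(a) can be made polynomial. For weak quasirandomness, the only lower bound we prove on the size of a linear $F$ as in Theorem~\ref{thm:main} is $e(F)\ge k+1$. Second, the implication from $\DEV$ to $\WDISC$ has a polynomial dependence of the error terms in~\cite{ACHPS}, whereas ours uses compactness and gives no explicit dependence. Third, we have no analogue of Theorem~\ref{thm:min} for non-uniform $\cQ$.

Section~\ref{sec:networks} constructs the replacement for repeated doubling. Theorems~\ref{thm:main} and~\ref{thm:pair} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:equiv}, and the lower bounds are proved in Section~\ref{sec:lower}.

\section{Small positive networks}\label{sec:networks}

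We work with tensor networks, known in combinatorics as edge-colouring models (see~\cite{RS,Sz}). Fix $p\ge1$. A \emph{network} $N$ is a non-empty finite loopless multigraph with a proper edge-colouring by $[p]$. We call its vertices \emph{nodes} and its edges \emph{links}. A \emph{leg} at a node $v$ is a pair $(v,i)$ such that no link of colour $i$ meets $v$. The network is \emph{closed} if it has no legs and \emph{simple} if it has no parallel links.

Assign a variable ranging over $\N$ to every link and every leg. Each node $v$ then sees one variable of each colour, and these form a tuple $y_v\in\N^p$. For a square-summable real array $T$ on $\N^p$, put
\[
 Z_N(T)=\sum_{\text{link variables}}\ \prod_{v\in V(N)}T(y_v).
\]
This is an array indexed by the leg variables, and it is a number when $N$ is closed.

More generally, in any loopless multigraph with legs, let each node $v$ carry its own array $T_v$, indexed by the variables at $v$. Then
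\begin{equation}\label{eq:norm}
 \Big\|\sum_{\text{link variables}}\prod_v|T_v(y_v)|\Big\|_2\le\prod_v\|T_v\|_2 .
\end{equation}
Indeed, merge two nodes by multiplying their arrays and summing over all links between them. This creates no loop, and by the Cauchy--Schwarz inequality the norm of the new array is at most the product of the two norms. Now repeat until one node is left. In particular, all sums in this section converge absolutely.

Call $N$ \emph{definite} if $Z_N(T)$ is not identically zero for any square-summable $T\ne0$. A single node is definite. Our first aim is the following statement.

\begin{proposition}\label{prop:network}
For every $p\ge1$ there is a closed simple network $N_p$ with at most $2^{\lambda(p)}$ nodes such that $Z_{N_p}(T)>0$ for every square-summable $T\neq0$.
\end{proposition}

\subsection{Operations that preserve definiteness}
For a set $L$ of legs of $N$, form $D_L(N)$ from two disjoint copies of $N$ by joining the two copies of $v$ with a link of colour $i$, for each $(v,i)\in L$.

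\begin{lemma}\label{lem:easy}
If $N$ is definite, then so is every non-empty induced subnetwork of $N$, and so is $D_L(N)$. If $L$ contains all legs, then $Z_{D_L(N)}(T)=\|Z_N(T)\|_2^2$.
\end{lemma}

\begin{proof}
If $N'$ is an induced subnetwork, then $Z_N(T)$ arises from $Z_{N'}(T)$ on multiplying by the factors of the other nodes and summing over the other links. So $Z_{N'}(T)=0$ implies $Z_N(T)=0$.

Next, write $y$ for the variables on $L$ and $z,z'$ for the remaining leg variables of the two copies. Then $Z_{D_L(N)}(T)(z,z')=\sum_yZ_N(T)(z,y)\,Z_N(T)(z',y)$, and we take $z=z'$.
\end{proof}

Doubling along many legs at one node is cheap, but it creates parallel links. The next operation pulls them apart.

\begin{lemma}\label{lem:cover}
Let $N$ be definite, let $X,Y$ be non-empty sets partitioning its nodes, and give each link $e$ between $X$ and $Y$ a label $a(e)\in\{0,1\}^s$. For $m\ge1$, define a network $\widetilde N$ on $V(N)\times[m]^s$ as follows, with colours inherited from $N$.
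\begin{itemize}
\item A link $vv'$ inside $X$ or inside $Y$ gives a link from $(v,z)$ to $(v',z)$ for each $z\in[m]^s$.
\item A link $e=vv'$ with $v\in X$ and $v'\in Y$ gives a link from $(v,z)$ to $(v',z+a(e))$ whenever $z$ and $z+a(e)$ both lie in $[m]^s$.
\end{itemize}
Then $\widetilde N$ is definite.
\end{lemma}

\begin{proof}
The construction can be carried out one coordinate at a time, with each new node inheriting its side and each new link inheriting its label. So we may assume that $s=1$.

Let $T\ne0$, and fix values of the leg variables of $N$ at which $Z_N(T)$ is non-zero. Let $\alpha$ and $\beta$ list the variables on the links with labels $1$ and $0$, respectively. Summing over the links inside $X$, the product of the factors at the nodes of $X$ becomes a matrix $A(\alpha,\beta)$. In the same way, $Y$ gives a matrix $B(\alpha,\beta)$. Both are Hilbert--Schmidt by~\eqref{eq:norm}. Hence $C=AB^{\mathsf T}$ is a trace-class operator, and
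\[
 \tr C=\sum_{\alpha,\beta}A(\alpha,\beta)B(\alpha,\beta)\ne0 .
\]
It follows that $C^m\ne0$. For otherwise the closed subspaces $\{0\}\subseteq\ker C\subseteq\dots\subseteq\ker C^m$ would exhaust the space. In an orthonormal basis adapted to this chain, every diagonal entry of $C$ would be zero, giving $\tr C=0$.

In $\widetilde N$, give each copy of a leg of $N$ the value fixed above. For $1\le z<m$, let $\alpha_z$ list the variables on the links between $X\times\{z\}$ and $Y\times\{z+1\}$. The links of label $1$ also leave legs at $Y\times\{1\}$ and at $X\times\{m\}$, whose variables we call $\alpha_0$ and $\alpha_m$. The layer $V(N)\times\{z\}$ contributes
\[
 \sum_\beta A(\alpha_z,\beta)B(\alpha_{z-1},\beta)=C(\alpha_z,\alpha_{z-1}).
\]
Thus $Z_{\widetilde N}(T)$ takes the value $C^m(\alpha_m,\alpha_0)$, which is non-zero for some $\alpha_0,\alpha_m$.
\end{proof}

\subsection{The construction}
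Together, these operations remove a constant fraction of the legs at every node.

\begin{lemma}\label{lem:round}
Let $b\ge2$ and $s=\lceil\log_2b\rceil$. If $N$ is a simple definite network with at most $b$ legs at each node, then there is a simple definite network $N'$ with at most $\lfloor3b/4\rfloor$ legs at each node and $v(N')\le2(2s)^sv(N)$.
\end{lemma}

\begin{proof}
Fix $U\subseteq\{0,1\}^s$ with $|U|=b$, and at each node of $N$ label the legs by distinct elements of $U$. Double $N$ along all its legs, and let $X,Y$ be the two copies. Each link between $X$ and $Y$ inherits a label. Apply Lemma~\ref{lem:cover} with $m=2s$. The resulting definite network $\widetilde N$ is simple, since parallel links had different labels.

The network $\widetilde N$ consists of copies of $N$, indexed by $\{X,Y\}\times[m]^s$, with links between them. Define a bipartite graph $J$ on this index set by joining $(X,z)$ to $(Y,z+a)$ whenever $a\in U$ and $z,z+a\in[m]^s$. It has $2m^s$ vertices and at least $b(m-1)^s\ge bm^s/2$ edges. Repeatedly deleting vertices of degree less than $b/4$ therefore leaves a non-empty induced subgraph $J'$ with minimum degree at least $b/4$.

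Let $N'$ be the subnetwork of $\widetilde N$ induced by the copies of $N$ indexed by $V(J')$. It is simple, and it is definite by Lemma~\ref{lem:easy}. Consider one of these copies. A leg of $N$ remains a leg there only if its label does not lead to a neighbour in $J'$. There are at most $3b/4$ such labels, and each is used at most once at any node.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Start with one node and $b=p$, and apply Lemma~\ref{lem:round} until $b=1$. With $s=\lceil\log_2(p+1)\rceil$, this takes at most $\log_{4/3}p\le2.41s$ steps, each of which multiplies the number of nodes by at most $2(2s)^s$. Now double along all remaining legs. There is at most one at each node, so the result is simple. It is closed, and Lemma~\ref{lem:easy} gives the required positivity. The binary logarithm of its order is at most
\[
 1+2.41s\big(1+s\log_2(2s)\big)\le1+2.41s^2\log_2(4s)\le3s^2\log_2(4s).
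\]
Alternatively, doubling a single node along the legs of each colour in turn gives the $p$-dimensional cube, which has $2^p$ nodes. Let $N_p$ be the smaller of the two networks.
\end{proof}

The estimates above are crude, and the method already beats the cube for $p=9$. Take two nodes joined by nine links, and use the labels $e_i+e_{3+j}\in\{0,1\}^6$ for $i,j\in[3]$. With $m=2$ and $c=(2,2,2,1,1,1)$, the $X$-nodes at $c-e_i$ and the $Y$-nodes at $c+e_{3+j}$ induce a definite copy of $K_{3,3}$. Six doublings, each along one leg per node, close it up with $384<2^9$ nodes.

\subsection{From positivity to discrepancy}
Let $X_1,\dots,X_p$ be non-empty finite sets and let $h\colon X_1\times\dots\times X_p\to[-1,1]$. Give each link of $N_p$ of colour $i$ an independent uniform element of $X_i$, let $x_v$ be the tuple seen at $v$, and put $t(N_p,h)=\E\prod_vh(x_v)$.

\begin{proposition}\label{prop:compact}
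We always have $t(N_p,h)\ge0$. Moreover, for each $\delta>0$ there is $\eps_p(\delta)>0$, independent of $X_1,\dots,X_p$ and $h$, such that $t(N_p,h)\ge\eps_p(\delta)$ whenever
\[
 \Big|\E_x\,h(x)\prod_{i=1}^pu_i(x_i)\Big|\ge\delta\qquad\text{for some functions }u_i\colon X_i\to[-1,1].
\]
\end{proposition}

The two ingredients of the proof, compactness up to orthogonal transformations and continuity on simple graphs, are due to Regts and Schrijver~\cite{RS} for symmetric tensors. We include an argument for our setting.

\begin{proof}
Write $Z=Z_{N_p}$. For an array $T$, let $\|T\|_*$ be the supremum of $|\langle T,u_1\otimes\dots\otimes u_p\rangle|$ over vectors with $\|u_i\|_2\le1$. The array $T=h/(|X_1|\cdots|X_p|)^{1/2}$, extended by zeros, satisfies $\|T\|_2\le1$ and $Z(T)=t(N_p,h)$. This proves the first assertion. The hypothesis of the second gives $\|T\|_*\ge\delta$. So, if the second assertion fails, there are finitely supported arrays $T_n$ with
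\[
 \|T_n\|_2\le1,\qquad\|T_n\|_*\ge\delta,\qquad Z(T_n)\to0 .
\]

These three quantities are unchanged by an orthogonal change of basis in any one coordinate. The \emph{slices} of $T_n$ in direction $i$ are obtained by fixing the $i$th coordinate. Their Gram matrix is unaffected by orthogonal changes in the other coordinates. We may therefore diagonalise all $p$ Gram matrices, so that in each direction the slices are orthogonal and have non-increasing norms. The $a$th slice then has norm at most $a^{-1/2}$.

Let $\Pi_r$ set all entries outside $[r]^p$ to zero. Split $T_n-\Pi_rT_n$ according to the first coordinate that exceeds $r$. By orthogonality of the slices, each of the $p$ parts has $\|\cdot\|_*$-norm at most $r^{-1/2}$. Passing to a subsequence, we may assume that $T_n$ converges pointwise to an array $T$, and then $\|T\|_2\le1$. We have
\[
 \|T_n-T\|_*\le pr^{-1/2}+\|\Pi_r(T_n-T)\|_2+\|T-\Pi_rT\|_2 .
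\]
Letting first $n$ and then $r$ tend to infinity shows that $\|T_n-T\|_*\to0$. In particular, $T\ne0$.

Finally, we claim that $|Z(T_n)-Z(T)|\le v(N_p)\|T_n-T\|_*$. Replace $T_n$ by $T$ at one node at a time. Each difference is a sum in which one node $v$ carries $T_n-T$, while every other node $w$ carries an array $T_w$ of norm at most $1$. Fix the variables $y$ on the links not meeting $v$. As $N_p$ is simple, the $p$ links at $v$ lead to distinct nodes. The sum over their variables is thus at most
\[
 \|T_n-T\|_*\prod_{w\sim v}\|T_w(\,\cdot\,,y)\|_2\prod_{w\not\sim v,\ w\neq v}|T_w(y)|
\]
in absolute value. Summing over $y$ and applying~\eqref{eq:norm} to $N_p-v$ proves the claim. Hence $Z(T)=0$, contrary to Proposition~\ref{prop:network}.
\end{proof}

\section{Equivalences of quasirandom properties}\label{sec:equiv}

After defining $F$, we prove Theorem~\ref{thm:main} through the implications
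\[
 \DISC_{\cQ,d}\Longrightarrow\big(\CL_d(F')\text{ for all }F'\subseteq F\big)\Longrightarrow\DEV_d(F)\Longrightarrow\WDISC_{\cQ,d}\Longrightarrow\DISC_{\cQ,d}.
\]
The last of these is immediate from the definitions.

\subsection{The hypergraph $F$}
Let $\cS=\{K\cup P_1,\dots,K\cup P_p\}\subseteq\cQ$ be a sunflower and let $G$ be a $k$-partite $k$-graph. Form $G*\cS$ by taking a copy $G_v$ of $G$ for each node $v$ of $N_p$, and identifying corresponding vertices as follows. All copies are glued along $V_K(G)$. For each link $vv'$ of colour $i$, the copies $G_v$ and $G_{v'}$ are also glued along $V_{P_i}(G)$.

Since $N_p$ is simple and properly coloured, two different copies overlap only inside the classes indexed by a single member of $\cS$. In particular, they have no common edge, so $e(G*\cS)=v(N_p)\,e(G)$. Define
\[
 F_0=K^{(k)}_k,\qquad F_i=F_{i-1}*\cS_i,\qquad F=F_r .
\]
By induction, the intersection of any two edges of $F$ lies in $V_Q(F)$ for some $Q\in\cQ$. Hence $F$ and all its subhypergraphs are $\cQ$-simple, and the first implication follows from Theorem~\ref{thm:known}. The bound on $e(F)$ follows from Proposition~\ref{prop:network}.

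\subsection{$\CL\Longrightarrow\DEV$}
Expanding the product and summing over spanning subhypergraphs, we obtain
\begin{equation}\label{eq:cldev}
 t(F,\one_{H_n}-d)=\sum_{F'\subseteq F}(-d)^{e(F)-e(F')}\,t(F',\one_{H_n})=(d-d)^{e(F)}+o(1)=o(1).
\end{equation}

\subsection{$\DEV\Longrightarrow\WDISC$}
We follow the scheme of~\cite{ACHPS}, with Proposition~\ref{prop:compact} in place of the Cauchy--Schwarz inequality. Fix a $k$-graph $H$ on $V$ and functions $w_Q\colon V^Q\to[-1,1]$, and let $g=\one_H-d$. For a $k$-partite $k$-graph $G$ and $\cR\subseteq\cQ$, put
\[
 \Lambda(G,\cR)=\E_{\varphi\colon V(G)\to V}\prod_{f\in E(G)}\Big(g(\varphi(f))\prod_{Q\in\cR}w_Q(\varphi(f)_Q)\Big),
\]
where each edge is ordered by the vertex classes.

\begin{lemma}\label{lem:step}
If $\cS\subseteq\cR$ is a sunflower with $p$ members and $|\Lambda(G,\cR)|\ge\delta>0$, then
\[
 \Lambda(G*\cS,\cR\setminus\cS)\ge\tfrac\delta2\,\eps_p\big(\tfrac\delta2\big).
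\]
\end{lemma}

\begin{proof}
Write $\varphi=(x_0,x_1,\dots,x_p,x_*)$ for its restrictions to $V_K(G)$, to $V_{P_1}(G),\dots,V_{P_p}(G)$, and to the remaining vertices. For fixed $x_0$, define
\begin{align*}
 h_{x_0}(x_1,\dots,x_p)&=\E_{x_*}\prod_{f\in E(G)}\Big(g(\varphi(f))\prod_{Q\in\cR\setminus\cS}w_Q(\varphi(f)_Q)\Big),\\
 u_{i,x_0}(x_i)&=\prod_{f\in E(G)}w_{K\cup P_i}\big(\varphi(f)_{K\cup P_i}\big).
\end{align*}
These functions take values in $[-1,1]$. By the definition of $G*\cS$,
\[
 \Lambda(G,\cR)=\E_{x_0}\E_{x_1,\dots,x_p}\,h_{x_0}\prod_{i=1}^pu_{i,x_0}
 \qquad\text{and}\qquad
 \Lambda(G*\cS,\cR\setminus\cS)=\E_{x_0}\,t(N_p,h_{x_0}).
\]
The inner average on the left has absolute value at least $\delta/2$ for at least a $\delta/2$ fraction of the choices of $x_0$. By Proposition~\ref{prop:compact}, we have $t(N_p,h_{x_0})\ge\eps_p(\delta/2)$ for these choices, and $t(N_p,h_{x_0})\ge0$ for all others.
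\end{proof}

Now $\Lambda(F_0,\cQ)$ is the average in~\eqref{eq:wdisc}, while $\Lambda(F,\emptyset)=t(F,g)$. If the former has absolute value at least $\delta$, then $r$ applications of Lemma~\ref{lem:step} bound the latter from below by a positive constant depending only on $\delta$ and the sunflowers. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Choosing the sunflowers}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In~(a), the system $\cQ$ is itself a sunflower.

For~(b), note that the $j$-sets containing a given $(j-1)$-set form a sunflower with $q$ members, and that there are $\binom k{j-1}=\ell j/q$ sets of size $j-1$. As in the usual random construction of Tur\'an systems, select each $(j-1)$-set independently with probability $\min\{1,(\ln q)/j\}$. In expectation, at most $(\ell\ln q)/q$ sets are selected, and at most $\ell/q$ members of $\cQ$ contain no selected set. Assign each member of $\cQ$ to a selected subset if it has one, and otherwise let it form a sunflower by itself. Some outcome gives at most $\ell(1+\ln q)/q$ sunflowers, each with at most $q$ members.

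For~(c), let $\ell\ge2$ and $p=\lceil\ell^{1/(j+1)}\rceil$. By the Erd\H os--Rado lemma~\cite{ER}, any family of more than $j!(p-1)^j$ sets of size at most $j$ contains a sunflower with $p$ members. Remove such sunflowers for as long as possible, and treat each remaining set as a sunflower by itself. This gives $\log_2e(F)\le\ell\lambda(p)/p+j!(p-1)^j$.
\end{proof}

\subsection{A small forcing pair}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $A=K^{(k)}_k*\{\{1\},\dots,\{k-1\}\}$, where we take $K=\emptyset$, and let $B=\db_{\{k\}}(A)$. Both are linear, so Theorem~\ref{thm:known} gives one direction.

For the other, write $h=\one_{H_n}$ and $N=N_{k-1}$. The edges of $A$ correspond to the nodes of $N$, and each has its own vertex in the last class. For $y\in V^{V(N)}$, let $R(y)=\E_x\prod_vh(x_v,y_v)$, where $x$ assigns vertices to the links of $N$. Then $t(A,h)=\E R$ and $t(B,h)=\E R^2$. The two assumed inequalities therefore give $\operatorname{Var}R=o(1)$ and $t(A,h)=d^{e(A)}+o(1)$.

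Let $u_1,\dots,u_k\colon V\to[-1,1]$. Put $u=(u_k-\E u_k)/2$ and $g(x)=\E_{z\in V}h(x,z)u(z)$ for $x\in V^{k-1}$. Since $u$ has mean zero,
\[
 t(N,g)=\E_y\,(R(y)-\E R)\prod_vu(y_v)\le(\operatorname{Var}R)^{1/2}=o(1).
\]
By Proposition~\ref{prop:compact}, $\E_x\,g(x)\prod_{i<k}u_i(x_i)=o(1)$, uniformly in the $u_i$. In other words, replacing $u_k$ by its mean changes $\E_x\,h(x)\prod_{i\le k}u_i(x_i)$ by $o(1)$. As $h$ is symmetric, we may do this for each $u_i$ in turn, which gives
\[
 \E_x\,h(x)\prod_{i=1}^ku_i(x_i)=\E h\cdot\prod_{i=1}^k\E u_i+o(1).
\]
Thus any subsequence on which $\E h$ converges, say to $d'$, satisfies $\WDISC_{\binom{[k]}1,d'}$. On this subsequence $t(A,h)\to(d')^{e(A)}$ by Theorem~\ref{thm:known}, so $d'=d$. Hence $\E h\to d$, and the result follows.
\end{proof}

\section{Lower bounds for the size of a witness}\label{sec:lower}

In this section $0<d<1$. Our examples are random $k$-graphs on $[n]$. We first attach independent random labels to sets of fewer than $k$ vertices. We then make each $k$-set an edge independently, with a probability determined by the labels of its subsets. Every quantity we consider is an average of bounded terms, each involving boundedly many vertices, and terms on disjoint vertex sets are independent. Its variance is therefore $O(1/n)$. So we may choose a deterministic sequence $(H_n)$ along which any finitely many such quantities tend to the limits of their expectations.

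\subsection{The octahedron}

\begin{proof}[Proof of Proposition~\ref{prop:oct}]
Give each vertex a uniform colour from $[k]$ and each $(k-1)$-set $A$ a uniform sign $\xi_A$. Let $\gamma=\min\{d,1-d\}$. A $k$-set $e$ becomes an edge with probability $d+\gamma\prod_{A\subset e}\xi_A$ if it contains all $k$ colours, and with probability $d$ otherwise. Using the signs as weights in~\eqref{eq:wdisc} gives the limit $\gamma k!/k^k$, so $\DISC_{\cQ,d}$ fails.

Expand the expected density of $F$. Apart from $d^{e(F)}$, a term can be non-zero only if it comes from a non-empty $k$-partite subhypergraph in which no $(k-1)$-set lies in exactly one edge. Such a hypergraph has at least $2^k$ edges. This is clear for $k=1$. In general, at least two vertices of the first class lie in edges, and induction applies to the $(k-1)$-graph of neighbourhoods of each of them. So $\CL_d(F)$ holds whenever $e(F)<2^k$, and $\DEV_d(F)$ follows from~\eqref{eq:cldev}.
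\end{proof}

\subsection{Perturbations and patterns}
Fix $1\le j<k$ and a $k$-graph $F$ in which any two edges share at most $j$ vertices. We perturb the constant density $d$ and isolate the leading terms in the count of $F$. This strategy was used by Conlon, Lee and Sidorenko~\cite{CLS} and by Conlon, Lee and Versteegen~\cite{CLV} to find counterexamples to the hypergraph version of Sidorenko's conjecture.

A \emph{pattern} is a non-empty simple graph $G$ without isolated nodes, with $V(G)\subseteq E(F)$, such that $|f\cap f'|=j$ for each link $ff'$, and distinct links at the same node give distinct intersections. Any non-empty subgraph of a pattern without isolated nodes is again a pattern. Write $E_v$ for the set of links at a node $v$. Given a finite set $I$ and a real function $T$ on its non-empty subsets, put
\[
 Z_G(T)=\sum_\varphi\prod_{v\in V(G)}T(\varphi(E_v)),
\]
where $\varphi$ runs over the proper edge-colourings $E(G)\to I$.

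Let $\xi$ be a random variable with finitely many values whose moments up to order $\max\{2,e(F)\}$ agree with those of a standard normal variable. Gaussian quadrature provides such a variable. Take independent copies $\xi_{A,a}$ for all $j$-sets $A$ of vertices and all $a\in I$. For a $k$-set $e$, define
\[
 W_T(e)=d+\sum_{\emptyset\ne S\subseteq\binom ej}\ \sum_{\substack{\alpha\colon S\to I\\ \text{injective}}}T(\alpha(S))\prod_{A\in S}\xi_{A,\alpha(A)} .
\]
Call $T$ \emph{small} if $W_T$ always lies in $(0,1)$. For fixed $I$, the small functions form an open convex neighbourhood of zero. If $T$ is small, we may use $W_T(e)$ as the probability of the edge $e$. The edge density then tends to $d$, and the density of $F$ tends to
\[
 \tau(T)=\E\prod_{f\in E(F)}W_T(f).
\]

\begin{lemma}\label{lem:wick}
We have $\tau(T)=d^{e(F)}+\sum_Gd^{e(F)-v(G)}Z_G(T)$, where $G$ runs over all patterns.
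\end{lemma}

\begin{proof}
A term in the expansion of the product is specified by a set $S_f\subseteq\binom fj$ and an injection $\alpha_f\colon S_f\to I$ for each edge $f$, with $S_f=\emptyset$ standing for the summand $d$. Fix a $j$-set $A$. By the Isserlis--Wick formula for Gaussian moments, $\E\prod_{f:A\in S_f}\xi_{A,\alpha_f(A)}$ is the number of perfect matchings of $\{f:A\in S_f\}$ in which $\alpha_f(A)=\alpha_{f'}(A)$ for every pair $ff'$.

Choose such a matching for every $A$. A pair $ff'$ can occur only for $A=f\cap f'$. So, unless all $S_f$ are empty, the union of the matchings is a pattern, and the maps $\alpha_f$ define a proper edge-colouring of it. Conversely, each properly coloured pattern arises from exactly one choice of the sets, injections and matchings.
\end{proof}

For a pattern $G$, define
\[
 c(G)=\sum_{v\in V(G)}2^{-\deg_G(v)} .
\]
This weight is familiar from the satisfiability coding lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ}, which shows that it is at least $1$ for subgraphs of a cube. The same inequality is forced whenever the constant density minimises the count of $F$.

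\begin{lemma}\label{lem:kraft}
If $\tau(T)\ge d^{e(F)}$ for every finite $I$ and every small $T$, then $c(G)\ge1$ for every pattern $G$.
\end{lemma}

\begin{proof}
Suppose not, and let $\Delta$ be the least maximum degree of a pattern with $c<1$. Then
\begin{equation}\label{eq:regular}
 \text{every $h$-regular pattern with $h<\Delta$ has at least $2^h$ nodes.}
\end{equation}
Among the patterns of maximum degree at most $\Delta$, let $\cG$ consist of those that minimise $c$ and, subject to this, have fewest nodes. Denote their common weight by $\kappa<1$ and their common order by $m$.

Each $G\in\cG$ is connected, and it is not a single link, since that has weight $1$. It has no leaf, as deleting a leaf would decrease $c$ by at least $1/2-1/4$. Moreover,
\begin{equation}\label{eq:matching}
 \text{if $G\in\cG$ is regular, then deleting a perfect matching leaves it connected.}
\end{equation}
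Indeed, if $G$ is $h$-regular and two components remain, then each has at least $2^{h-1}$ nodes by~\eqref{eq:regular}, so $c(G)\ge1$.

We shall construct $T_0$ with $\sum_{G\in\cG}Z_G(T_0)<0$. Fix $G_0\in\cG$ with node set $U$, and let $M$ be a large integer. Let $I$ consist of all pairs $(a,x)$, where $a$ is a link of $G_0$ and $x\in[M]^{U\setminus a}$. For $u\in U$ and $x\in[M]^{U\setminus\{u\}}$, put
\[
 S(u,x)=\{(a,x|_{U\setminus a}):a\in E_u\}\subseteq I .
\]
Since $G_0$ has minimum degree at least $2$, this set determines both $u$ and $x$. Choose signs $\sigma_u\in\{-1,1\}$ with $\prod_{u\in U}\sigma_u=-1$. Let $T_0(S(u,x))=\sigma_u$, and let $T_0$ vanish on all other sets.

Let $G\in\cG$, and consider a colouring $\varphi$ that contributes to $Z_G(T_0)$. For every node $v$ we have $\varphi(E_v)=S(\psi(v),x_v)$ for unique $\psi(v)$ and $x_v$, and the contribution is $\prod_v\sigma_{\psi(v)}$. The first component $\bar\varphi\colon E(G)\to E(G_0)$ of $\varphi$ maps $E_v$ bijectively onto $E_{\psi(v)}$. In particular, $\psi$ preserves degrees and sends adjacent nodes to equal or adjacent nodes. We distinguish two cases.

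\smallskip
\emph{Case 1: $\psi$ is not constant.} The image of $\psi$ induces a connected subgraph $J$ of $G_0$ with at least two nodes, so $J$ is a pattern. For $u\in V(J)$, let
\[
 h(u)=\deg_{G_0}(u)-\deg_J(u)<\Delta .
\]
Suppose that $a\in E_u$ has its other end outside $J$. Every node of $\psi^{-1}(u)$ meets exactly one link in $\bar\varphi^{-1}(a)$, and the other end of that link must also lie in $\psi^{-1}(u)$. Hence $\psi^{-1}(u)$ spans an $h(u)$-regular subgraph of $G$. By~\eqref{eq:regular}, or trivially if $h(u)=0$, we get $|\psi^{-1}(u)|\ge2^{h(u)}$. Therefore
\[
 \kappa=c(G)=\sum_{u\in V(J)}|\psi^{-1}(u)|\,2^{-\deg_{G_0}(u)}\ge\sum_{u\in V(J)}2^{-\deg_J(u)}=c(J).
\]
The choice of $\cG$ now forces $v(J)\ge m$. So $\psi$ is a bijection, and $\varphi$ contributes $-1$. For $G=G_0$ there are at least $M^m$ such colourings, namely $a\mapsto(a,x|_{U\setminus a})$ for $x\in[M]^U$. These are distinct, because $G_0$ contains a cycle and so each node is missed by some link.

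\smallskip
\emph{Case 2: $\psi$ is constant, with value $u$.} Then $G$ is regular, and $\bar\varphi^{-1}(a)$ is a perfect matching for each $a\in E_u$. If $\bar\varphi(vv')=uw$, then $x_v$ and $x_{v'}$ agree in every coordinate other than $w$. Thus any given coordinate is preserved along all links outside at most one perfect matching. By~\eqref{eq:matching}, all the $x_v$ are equal. As $\varphi$ is determined by $u$, $\bar\varphi$ and this common value, there are $O(M^{m-1})$ such colourings, with a constant independent of $M$.

\smallskip
Combining the two cases, we can fix $M$ so large that
\[
 \sum_{G\in\cG}Z_G(T_0)\le-M^m+O(M^{m-1})<0 .
\]
It remains to make these terms dominant. Let $\eta=2^{-\Delta}/e(F)$ and, for $\theta>0$, put
\[
 T_\theta(S)=\theta^{\,2^{-|S|}+\eta}\,T_0(S),\qquad\text{so that}\qquad Z_G(T_\theta)=\theta^{\,c(G)+\eta v(G)}Z_G(T_0).
\]
Patterns of maximum degree greater than $\Delta$ contribute nothing. For all others, $c(G)$ is a multiple of $2^{-\Delta}$ and $0<\eta v(G)\le2^{-\Delta}$. So among them the exponent is smallest precisely on $\cG$. By Lemma~\ref{lem:wick}, as $\theta\to0$,
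\[
 \tau(T_\theta)-d^{e(F)}=d^{e(F)-m}\,\theta^{\kappa+\eta m}\Big(\sum_{G\in\cG}Z_G(T_0)+o(1)\Big).
\]
For $\theta$ close enough to zero, $T_\theta$ is small and this expression is negative, a contradiction.
\end{proof}

For $j=1$, the function $W_T$ is a symmetric kernel on a finite probability space, so Lemma~\ref{lem:kraft} applies to every linear hypergraph with Sidorenko's property. For example, the hypergraph of rows and columns of the $k\times k$ grid has the pattern $K_{k,k}$, of weight $2k/2^k$. It therefore fails to have this property for every $k\ge3$. The case of odd $k$ was proved in~\cite{CLS}.

\subsection{Minimisers are large}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $\ell=|\cQ|$. We consider index sets $I$ containing $\cQ$ as a subset, so that $T(\cQ)$ is defined. We first claim that
\begin{equation}\label{eq:nonzero}
 \tau(T)\ne d^{e(F)}\qquad\text{whenever $T$ is small and }T(\cQ)\ne0 .
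\end{equation}
In the random hypergraph defined by $W_T$, use the weights
\[
 w_Q(x_Q)=\xi_{\{x_i:\,i\in Q\},\,Q}\big/\|\xi\|_\infty ,
\]
set to zero on tuples with repeated entries. The variables $\xi_{A,a}$ are independent, with mean $0$ and variance $1$. Hence exactly one term of $W_T-d$ correlates with the product of these weights, and the average in~\eqref{eq:wdisc} tends to $T(\cQ)\|\xi\|_\infty^{-\ell}\ne0$. We obtain a sequence of density tending to $d$ that fails $\WDISC_{\cQ,d}$, and so fails $\DISC_{\cQ,d}$. By hypothesis it cannot satisfy $\CL_d(F)$, which proves~\eqref{eq:nonzero}.

Let $T^+$ be a small function which is positive at $\cQ$ and zero elsewhere. Then $Z_G(T^+)\ge0$ for all patterns $G$, with equality unless $G$ is $\ell$-regular. By~\eqref{eq:nonzero} and Lemma~\ref{lem:wick}, there is an $\ell$-regular pattern $G^*$, and $\tau(T^+)>d^{e(F)}$.

The small functions with $T(\cQ)>0$ form a convex set containing $T^+$. By~\eqref{eq:nonzero} and continuity, $\tau>d^{e(F)}$ on all of this set. It follows that $\tau(T)\ge d^{e(F)}$ for every small $T$ with $T(\cQ)=0$. Any small function on any index set can be brought into this form, without changing $\tau$, by adjoining $\cQ$ as a set of new indices and extending by zero. So Lemma~\ref{lem:kraft} applies, and
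\[
 e(F)\ge v(G^*)=2^\ell c(G^*)\ge2^\ell .
\]

For the last assertion, note that two edges of a $\cQ$-simple hypergraph share at most $j$ vertices, and that $\CL_d(K^{(k)}_k)$ and $\CL_d(F)$ together imply $\MIN_d(F)$. The bound is attained by $M_\cQ$, by Theorem~\ref{thm:known}.
\end{proof}

The function $T^+$ also gives the weak lower bound mentioned in Section~2. If $1\le e(F)\le\ell$, then neither $F$ nor any of its subhypergraphs has an $\ell$-regular pattern. The sequence obtained from $T^+$ then satisfies $\CL_d(F')$ for all $F'\subseteq F$, and hence $\DEV_d(F)$, but it fails $\DISC_{\cQ,d}$.

\end{document}
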